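\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\sdSet}{\mathsf{sdSet}}
\newcommand{\PreOp}{\mathsf{PreOp}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}_{\mathrm{dis}}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\BV}{\otimes_{\mathrm{BV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Monoidal model structures on dendroidal sets]{On the non-existence of monoidal model structures on dendroidal sets}
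\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boardman--Vogt tensor product of dendroidal sets is not associative. We show that this defect cannot be removed by choosing another product. No model structure on dendroidal sets with the operadic weak equivalences is monoidal, whatever the cofibrations and whatever the tensor product. The same holds for open dendroidal sets, for dendroidal spaces and for Segal preoperads. The obstruction is a cocycle attached to a skew action of simplicial sets. It also shows that the operadic model structure is not enriched over the Joyal model structure, and that the covariant and stable model structures are neither simplicial nor monoidal. The same method proves that the cartesian product is the only product for which the Kan--Quillen or the Joyal model structure is monoidal.
\end{abstract}
\maketitle

\section{Introduction}

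A dendroidal set is a presheaf on the category $\Omega$ of finite rooted trees. Dendroidal sets were introduced by Moerdijk and Weiss \cite{MW}, and the operadic model structure of Cisinski and Moerdijk \cite{CM1} makes them a model for $\infty$-operads. Dendroidal spaces and Segal preoperads give two further models based on $\Omega$ \cite{CM2}. From the beginning the theory came with a tensor product. On trees it is the nerve of the Boardman--Vogt product of operads, and it is extended to all dendroidal sets by colimits.

This product was at first believed to make dendroidal sets a symmetric monoidal model category, but it has two defects. The pushout--product axiom fails in general, although it holds for open dendroidal sets and when one factor is a simplicial set \cite{CM3,HHM}. Moreover, the product is not associative, even for open dendroidal sets \cite[Section 4.4]{HM}. Heuts, Hinich and Moerdijk showed that it is part of a colax monoidal structure \cite[Section 6.3]{HHM}, and Hinich and Moerdijk that on arbitrary trees it is associative up to weak equivalence \cite[Appendix]{HiM}. These results concern one particular product. They leave open whether some other product makes dendroidal sets a monoidal model category. The homotopy theory itself presents no obstacle, since Lurie's preoperads form a monoidal model category for $\infty$-operads \cite[Section 2.2.5]{HA}.

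We prove that there is no such product (Theorem \ref{thm: main}). The theorem allows any class of cofibrations, it does not assume that the product is symmetric or that it induces the Boardman--Vogt product, and it applies equally to open dendroidal sets, dendroidal spaces and Segal preoperads. There is also a version without homotopy theory: the Boardman--Vogt product of operads does not lift to a monoidal structure on dendroidal sets that is closed on even one side (Theorem \ref{thm: BV}). The closest earlier results that we know concern other categories. They are the work of Foltz, Lair and Kelly on algebraic categories with few biclosed structures \cite{FLK} and the obstruction of Bourke and Gurski for Gray-categories \cite{BG}.

The proof uses only a small part of associativity, namely a comparison map
\[
K\odot(L\odot X)\longrightarrow(K\times L)\odot X
\]
for simplicial sets $K$ and $L$, which need not be invertible. Cutting the square $\Delta^1\times\Delta^1$ along its diagonal and using the symmetry of the binary corolla $C$, we find that the two inputs of a binary operation in $\Delta^1\odot C$ always lie over the same point of the interval. So one input can never be moved along the interval while the other stays fixed, and the interchange law fails. An integer valued cocycle detects this failure. In Section \ref{sec: cocycle} we use the cocycle to exclude enrichments over simplicial sets. To exclude monoidal structures we must also determine their unit object, which is done in Section \ref{sec: unit}. In Section \ref{sec: sSet} the same decomposition of the square gives a uniqueness theorem for the product of simplicial sets.

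\section{Preparations}

\subsection{Dendroidal sets and spaces}

Our general reference is \cite{HM}. Operads are coloured and symmetric. We identify an operad with its nerve, and a tree with the operad it generates. The left adjoint of the nerve is denoted by $\tau$. We write $\eta$ for the tree without vertices, $C_n$ for the corolla with $n$ leaves, and $\partial C_n$ for the disjoint union of its edges. Simplicial sets are the dendroidal sets that admit a map to $\eta$, so $\Delta^0=\eta$ and $\Delta^1=C_1$. The binary corolla $C=C_2$ has leaves $a,b$ and root $r$, and $\sigma$ is the automorphism of $C$ that exchanges $a$ and $b$.

A dendroidal space is a functor $X:\Omega^{\mathrm{op}}\to\sSet$, and dendroidal sets are the discrete ones. The vertices of the spaces $X_T$ form a dendroidal set $X_0\subseteq X$. A \emph{colour} of $X$ is a map $\eta\to X$ and an \emph{$n$-ary operation} is a map $C_n\to X$. The object $X$ is \emph{normal} if $\mathrm{Aut}(T)$ acts freely on $X_T$ for all $T$. Every object that maps to a tree is normal.

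Throughout, $\M$ is one of the following four categories:
\begin{itemize}
\item the category $\dSet$ of dendroidal sets;
\item the category $\dSet_o$ of open dendroidal sets, those without nullary operations;
\item the category $\sdSet$ of dendroidal spaces;
\item the category $\PreOp$ of Segal preoperads, the dendroidal spaces $X$ with $X_\eta$ discrete.
\end{itemize}
Each is a full subcategory of $\sdSet$ that contains $\sSet$ and $C$ and is closed under colimits, subobjects and binary products. A map from a tree to a union of two subobjects factors through one of them.

\subsection{Homotopy theory}

We use the following known results.
\begin{description}
\item[(H1)] The operadic model structure on $\dSet$ has the normal monomorphisms as cofibrations. Operads are fibrant and isofibrations of operads are fibrations. The inclusion of $\sSet$ with the Joyal model structure is left Quillen \cite{CM1}, \cite[Chapter 9]{HM}. The category $\dSet_o$ is the slice over the non-unital commutative operad and carries the slice model structure.
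\item[(H2)] The covariant model structure on $\dSet$ \cite{He} is a left Bousfield localization of the operadic one, in which the inclusion $\ell T\to T$ of the leaves of any tree is a weak equivalence. The stable model structure is a further localization, in which the operad of any Picard groupoid is fibrant \cite[Proposition 3.3, Theorem 4.6]{BN}. See also \cite[Chapter 9]{HM}.
\item[(H3)] The Reedy model structure on $\sdSet$ is simplicial and its cofibrant objects are the normal ones. It has a left Bousfield localization whose fibrant objects are the complete dendroidal Segal spaces. With the weak equivalences of this localization, the inclusions $\dSet\subseteq\PreOp\subseteq\sdSet$ preserve weak equivalences and induce equivalences of $\infty$-categorical localizations \cite[Sections 5, 6, 8]{CM2}. We denote the common localization by $\Op$.
\item[(H4)] In $\Op$ every tree is the colimit of its corollas, glued along its edges \cite[Proposition 2.4]{CM2}. By the skeletal filtration, the corollas generate $\Op$ under colimits, and those of positive arity generate the open objects.
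\item[(H5)] The $\infty$-categorical localization of a model category agrees with that of its cofibrant objects, and a left Quillen functor induces a colimit preserving functor of localizations \cite{Hi}.
\end{description}

We call the weak equivalences of $\M$ given by (H1) and (H3) \emph{operadic}, and write $\Op_\M$ for the localization of $\M$ at them. A \emph{monoidal model category} is understood as in \cite[Definition 4.2.6]{Ho}. Thus the product is biclosed and satisfies the pushout--product axiom, and a cofibrant replacement of the unit is a unit up to weak equivalence for cofibrant objects. An \emph{enriched model category} is required, as usual, to be tensored and cotensored.

An operad is \emph{gaunt} if its only invertible unary operations are identities. Trees and their suboperads are gaunt.

\begin{lem}\label{lem: gaunt}
Let $P$ be a gaunt operad.
\begin{enumerate}
\item For a normal dendroidal space $X$ the mapping space $\Map_\Op(X,P)$ is the set $\Hom(X,P)$.
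\item The inclusion of a suboperad of $P$ is a monomorphism in $\Op$.
\item A map $X\to C_n$ in $\Op$ either has a section or factors through $\partial C_n$, and not both. A map $X\to C_n$ in $\M$ that has a section in $\Op$ has one in $\M$.
\end{enumerate}
\end{lem}
\begin{proof}
A discrete dendroidal space is Reedy fibrant. The nerve of $P$ satisfies the Segal condition, and it is complete because $P$ is gaunt. So $\Map_\Op(X,P)$ is the simplicial set of maps from $X$ to $P$, which is discrete. This proves (1), and (2) follows.

Since $\partial C_n$ is the largest proper subobject of $C_n$, a map of dendroidal spaces $X\to C_n$ either has a section or factors through $\partial C_n$. By (1), every map to $C_n$ in $\Op$ is represented by such a map, and $\partial C_n\to C_n$ has no section in $\Op$. This proves (3).
\end{proof}

By (2), applied to the non-unital commutative operad, $\Op_{\dSet_o}$ is a full subcategory of $\Op$ closed under colimits. In the other three cases $\Op_\M=\Op$. By (1), an object of $\Op$ is initial if and only if it receives no map from $\eta$.

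The next lemma is a form of the classical fact that a group object in categories is a groupoid. Brackets denote sets of homotopy classes.

\begin{lem}\label{lem: group}
Let $\Phi:\Cat\to\mathcal C$ be a colimit preserving functor to a locally small $\infty$-category, and let $A$ be a group object in the homotopy category of $\mathcal C$. Then the two vertices of $\Delta^1$ induce the same map $[\Phi\Delta^1,A]\to[\Phi\Delta^0,A]$, and this map is bijective.
\end{lem}
\begin{proof}
The functor $\Map(\Phi-,A)$ takes colimits to limits, so it is represented by an $\infty$-category $\mathcal Z$. This is a group object up to homotopy. Hence the homotopy category of $\mathcal Z$ has a multiplication functor and an inversion functor $x\mapsto\bar x$ that satisfy the group laws up to natural isomorphism. In particular, multiplication by an object is an equivalence. For every arrow $f:x\to y$ the arrow
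\[
f\cdot\bar f=(f\cdot1_{\bar y})\circ(1_x\cdot\bar f)=(1_y\cdot\bar f)\circ(f\cdot1_{\bar x})
\]
is invertible. So $f$ is both a split epimorphism and a split monomorphism. Thus $\mathcal Z$ is an $\infty$-groupoid, and $\Delta^1\to\Delta^0$ induces a bijection $[\Delta^0,\mathcal Z]\to[\Delta^1,\mathcal Z]$. Both vertices induce its inverse.
\end{proof}

\subsection{Cocycles}

Let $B$ be the operad with one colour and with $B(n)=\ZZ$ for all $n\geq0$. Composition is addition and the symmetric groups act trivially. A \emph{cocycle} on a dendroidal set $X$ is a map $w:X\to B$. Explicitly, it is a permutation invariant integer valued function on the operations of $X$ with the following property: for every dendrex with two vertices, the value on the inner face is the sum of the values on the two vertices. It is a \emph{coboundary} if there is a function $\varphi:X_\eta\to\ZZ$ such that
\[
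w(c)=\varphi(y)-\varphi(x_1)-\dots-\varphi(x_n)
\]
for every operation $c$ with inputs $x_1,\dots,x_n$ and output $y$.

The operad $B$ comes from a Picard groupoid. So it is stably fibrant, and addition makes it a group object in the operadic and in the stable homotopy category.

\begin{lem}\label{lem: null}
Let $w$ be a cocycle on a normal dendroidal set. If $w$ is zero in the homotopy category of the stable model structure, in particular if it is zero in that of $\Op$, then it is a coboundary.
\end{lem}
\begin{proof}
Let $\widetilde B$ be the operad with set of colours $\ZZ$ and with exactly one operation $(m_1,\dots,m_n)\to m$ for all choices of colours. Sending this operation to $m-\sum m_i$ defines an isofibration $\widetilde B\to B$, and the coboundaries are the cocycles that lift along it. Both operads come from Picard groupoids, so this map is a stable fibration. The zero cocycle lifts, and hence so does every cocycle homotopic to it.
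\end{proof}

We also use the operad $\Zd$ of the discrete Picard groupoid $\ZZ$. It is a gaunt and stably fibrant group object. By Lemma \ref{lem: gaunt}, for a simplicial set $K$ we have
\begin{equation}\label{eq: pi0}
[K,\Zd]=\ZZ^{\pi_0K}
\end{equation}
in the homotopy category of the stable model structure.

\section{Skew actions of simplicial sets}\label{sec: skew}

Skew actions are actions whose structure maps need not be invertible. We orient the associator as in Szlach\'anyi's left skew actegories \cite[Section 2.1]{Sz}. We require an invertible unit map, but have no need of the pentagon axiom.

\begin{defi}\label{def: skew}
A \emph{skew action} on $\M$ consists of a functor $\odot:\sSet\times\M\to\M$ that preserves pushouts in the first variable, a natural isomorphism $\Delta^0\odot X\cong X$, and a natural transformation
\[
\alpha_{K,L,X}:K\odot(L\odot X)\to(K\times L)\odot X .
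\]
Under the given isomorphism, $\alpha_{K,\Delta^0,X}$ and $\alpha_{\Delta^0,K,X}$ are required to be the identity of $K\odot X$.
\end{defi}

\begin{exa}\label{exa: tensored}
If $\M$ is enriched, tensored and cotensored over $\sSet$, then the tensors form a skew action with invertible $\alpha$.
\end{exa}

\begin{exa}\label{exa: monoidal}
Let $\ot$ be a monoidal structure on $\M$ with unit $\eta$ such that every functor $-\ot X$ preserves pushouts. For simplicial sets $K$ and $L$, the maps to $\eta$ induce projections from $K\ot L$ to $K$ and to $L$, hence a natural map
\[
p_{K,L}:K\ot L\to K\times L .
\]
Put $K\odot X=K\ot X$ and let $\alpha$ be the associator followed by $p_{K,L}\ot X$. By the triangle identities this is a skew action. It satisfies $\Delta^1\odot\eta=\Delta^1$.
\end{exa}

Fix a skew action and write $F=\Delta^1\odot-$. The maps between $\Delta^0$ and $\Delta^1$ induce natural transformations $\iota_0,\iota_1:\id\to F$ and $\eps:F\to\id$ with $\eps\iota_0=\eps\iota_1=\id$.

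\begin{lem}\label{lem: halves}
The functor $FF$ has subfunctors $F^\leq$ and $F^\geq$ such that, for every $X$,
\begin{enumerate}
\item $FFX=F^\leq X\cup F^\geq X$;
\item the maps $F\eps_X$ and $\eps_{FX}$ from $FFX$ to $FX$ agree on $F^\leq X\cap F^\geq X$;
\item $\iota_0:FX\to FFX$ lands in $F^\leq X$ and $\iota_1:FX\to FFX$ lands in $F^\geq X$.
\end{enumerate}
\end{lem}
\begin{proof}
The square $\Delta^1\times\Delta^1$ is the pushout of the triangles $\{(s,t):s\leq t\}$ and $\{(s,t):s\geq t\}$ along the diagonal, and the diagonal is a retract of each. So $(\Delta^1\times\Delta^1)\odot X$ is a pushout of two monomorphisms. It is therefore the union of two subobjects, whose intersection is the diagonal copy of $FX$. Let $F^\leq X$ and $F^\geq X$ be their preimages under $\alpha$. Then (1) holds.

By naturality and the unit conditions, the composites of $\alpha$ with the two projections $(\Delta^1\times\Delta^1)\odot X\to FX$ are $F\eps_X$ and $\eps_{FX}$. The projections agree on the diagonal, which gives (2). In the same way, $\alpha\iota_0$ and $\alpha\iota_1$ are induced by the sides $\{0\}\times\Delta^1$ and $\{1\}\times\Delta^1$, which gives (3).
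\end{proof}

Put $\II=F\eta$. A colour $v:\eta\to FX$ induces a map $Fv:\II\to FFX$. For every colour $i$ of $\II$ naturality gives
\begin{equation}\label{eq: counits}
F\eps_X\bigl(Fv(i)\bigr)=F(\eps v)(i),\qquad \eps_{FX}\bigl(Fv(i)\bigr)=v .
\end{equation}

\begin{lem}\label{lem: order}
Suppose that $\II$ is a connected simplicial set.
\begin{enumerate}
\item Every colour $v$ of $FX$ equals $F(\eps v)(i)$ for some vertex $i$ of $\II$.
\item The vertices of $\II$ can be numbered $0,\dots,N$, with $\iota_0=0$ and $\iota_1=N$, so that $Fj(i)$ lies in $F^\leq\eta$ for $i\leq j$ and in $F^\geq\eta$ for $i\geq j$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a zigzag of edges in $\II$ from $\iota_0$ to $\iota_1$ without repeated vertices, and number its vertices $0,\dots,N$ in order. Let $v$ be a colour of $FX$. Then $Fv(0)=\iota_0v$ lies in $F^\leq X$ and $Fv(N)=\iota_1v$ lies in $F^\geq X$.

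Let $i$ be least with $Fv(i)\in F^\geq X$. If $i>0$, the edge between $i-1$ and $i$ is not mapped into $F^\geq X$, so it is mapped into $F^\leq X$. Thus in every case $Fv(i)$ lies in both subobjects. By Lemma \ref{lem: halves}(2) and \eqref{eq: counits} we get $v=F(\eps v)(i)$. This proves (1).

Now take $X=\eta$ and let $v=j$ be any vertex of $\II$. The last equation reads $j=i$. So $j$ lies on the zigzag, and $Fj$ maps $j$ and all earlier vertices into $F^\leq\eta$. The same argument from the other end shows that $Fj$ maps $j$ and all later vertices into $F^\geq\eta$.
\end{proof}

Part (2) may be compared with Joyal's theorem that $\sSet$ classifies linear orders with distinct endpoints \cite[Section VIII.8]{MM}.

\section{An obstruction cocycle}\label{sec: cocycle}

\begin{defi}
A skew action is \emph{separated} if the following two conditions hold.
\begin{description}
\item[(S1)] $\II$ is a connected simplicial set and its vertices $\iota_0$, $\iota_1$ are distinct.
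\item[(S2)] The map $Fa:\II\to FC$ sends distinct vertices to distinct connected components of the space $(FC)_\eta$.
\end{description}
\end{defi}

For dendroidal sets, (S2) just says that $Fa$ is injective on colours. Since $Fb=F\sigma\circ Fa$, condition (S2) holds for $b$ as well.

Assume that the action is separated. By Lemma \ref{lem: order}, every colour $v$ of $FC$ for which $x=\eps v$ is a leaf has the form $Fx(i)$ for a unique $i\in\{0,\dots,N\}$. We call $i$ the \emph{height} of $v$. By (S1) we have $N\geq1$.

\begin{lem}\label{lem: height}
The two inputs of a binary operation of $FC$ have the same height.
\end{lem}
\begin{proof}
Let $u:C\to FC$ be a binary operation. The map $\eps u:C\to C$ is $\id$ or $\sigma$. Replacing $u$ by $u\sigma$ if necessary, we may assume that it is $\id$. Write $u(a)=Fa(i)$ and $u(b)=Fb(j)$, and consider
\[
z=F(u\sigma)\circ u\ :\ C\to FFC .
\]
Its inputs are
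\[
z(a)=F(u(b))(i)=FFb\bigl(Fj(i)\bigr),\qquad z(b)=F(u(a))(j)=FFa\bigl(Fi(j)\bigr).
\]
By Lemma \ref{lem: order}(2), one of them lies in $F^\leq C$ and the other in $F^\geq C$. But $z$ factors through one of these two subobjects. So one of its inputs lies in both, and there $F\eps_C$ and $\eps_{FC}$ agree. By \eqref{eq: counits} this means $Fb(i)=Fb(j)$ in the case of $z(a)$, and $Fa(j)=Fa(i)$ in the case of $z(b)$. Hence $i=j$ by (S2).
\end{proof}

\begin{pro}\label{pro: cocycle}
For every separated skew action there is a map $w:FC\to B$ with $w\iota_0=0$ whose restriction to $(FC)_0$ is not a coboundary.
\end{pro}
\begin{proof}
Since $FC$ maps to $C$, each of its operations is either binary, or unary and lies over a single edge of $C$. For a unary operation $c:v\to v'$ over $a$ put
\[
w(c)=\mathrm{height}(v')-\mathrm{height}(v),
\]
and put $w(c)=0$ for all other operations.

We check the cocycle condition. A dendrex with two vertices has either two unary vertices, or one unary and one binary vertex. In the first case it lies over one edge of $C$ and the condition is clear. In the second case the inner face is binary, so we must show that $w$ vanishes on the unary vertex $c:v\to v'$. This holds by definition unless $c$ lies over $a$. If it does, the binary vertex has inputs $v',v''$ and the inner face has inputs $v,v''$, for some colour $v''$ over $b$. By Lemma \ref{lem: height} these three colours have the same height, so $w(c)=0$.

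Thus $w$ is a cocycle on $(FC)_0$. Its value on a dendrex depends only on the images in $C$ and on the heights of the colours of that dendrex. By (S2) it is therefore constant on the connected components of each $(FC)_T$, and so extends to $FC$. It vanishes on the binary operations $\iota_0$ and $\iota_1$.

Suppose that $w$ is the coboundary of $\varphi$. For each edge $x$ of $C$ put
\[
\delta_x=\varphi(Fx(N))-\varphi(Fx(0)).
\]
Following a zigzag from $0$ to $N$ in $\II$, we find $\delta_a=N$ and $\delta_b=\delta_r=0$. But then
\[
0=w(\iota_1)-w(\iota_0)=\delta_r-\delta_a-\delta_b=-N,
\]
which contradicts $N\geq1$.
\end{proof}

\begin{thm}\label{thm: enriched}
Consider $\dSet$ with the operadic, the covariant or the stable model structure, or $\dSet_o$ with the operadic model structure. No skew action on it is a left Quillen bifunctor for the Joyal model structure on $\sSet$. In particular, no choice of enrichment makes it an enriched model category over the Joyal or the Kan--Quillen model structure.
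\end{thm}
\begin{proof}
Suppose that $\odot$ is a left Quillen bifunctor. Then $(\iota_0,\iota_1):\eta\sqcup\eta\to\II$ and $Fa:\II\to FC$ are cofibrations, hence monomorphisms. For normal $X$, the functor $-\odot X$ is left Quillen from the Joyal model structure to the stable model structure on $\dSet$. So Lemma \ref{lem: group} applies to its derived functor.

The dendroidal set $\II$ maps to $\eta$, so it is a simplicial set. Taking $X=\eta$ and $A=\Zd$, we see from \eqref{eq: pi0} that it is connected. Hence the action is separated.

Let $w$ be the cocycle of Proposition \ref{pro: cocycle}. Taking $X=C$ and $A=B$, we see from $w\iota_0=0$ that $w$ is zero in the stable homotopy category. By Lemma \ref{lem: null} it is a coboundary, a contradiction.

The last assertion follows from Example \ref{exa: tensored}, since a left Quillen bifunctor for the Kan--Quillen model structure is also one for the Joyal model structure.
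\end{proof}

\begin{rmk}
The direction of $\alpha$ is essential. The Moerdijk--Weiss product restricts to a left Quillen bifunctor $\sSet\times\dSet\to\dSet$ with comparison maps $(K\times L)\ot X\to K\ot(L\ot X)$ in the opposite direction. This is the weak enrichment of \cite{HHM}. The covariant and stable model structures were originally described as simplicial \cite{He,BN}, using this product. By Theorem \ref{thm: enriched}, the word has to be read in the weak sense, and no change of enrichment restores the usual one. The facts quoted in (H2) are not affected.
\end{rmk}

\section{The unit object}\label{sec: unit}

To use Example \ref{exa: monoidal} we have to show that the unit of a monoidal structure is $\eta$. This is not automatic, as the cartesian product on $\dSet$ shows. The first step follows Foltz, Lair and Kelly \cite{FLK} in comparing endomorphisms of the unit with those of the identity functor.

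\begin{lem}\label{lem: unit}
Let $U$ be the unit of a monoidal structure on $\M$. If $U$ is non-empty and all its operations are unary, then $U\cong\eta$.
\end{lem}
\begin{proof}
Let $\theta$ be a natural endomorphism of the identity functor of $\M$. It is the identity on $\eta$, so it fixes all colours. A map of trees is determined by its effect on edges, so $\theta$ is the identity on trees and fixes $X_0$ for every $X$.

It follows that $\theta_Y=\id$ whenever each $Y_T$ is a disjoint union of standard simplices. Such objects generate $\M$. For $\sdSet$ take the products of a tree with a standard simplex, regarded as a constant dendroidal space. For $\PreOp$ collapse in these products the simplex over each edge to a point. Hence $\theta=\id$.

An endomorphism $f$ of $U$ is the component at $U$ of the natural endomorphism $f\ot-$, so $f=\id$. By hypothesis there are maps $U\to\eta$ and $\eta\to U$, and they are mutually inverse.
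\end{proof}

Let $E:\Op_\M\to\Op_\M$ be a colimit preserving functor with a natural transformation $\eps:E\to\id$. We say that $E$ \emph{covers} $n$ if $\eps:EC_n\to C_n$ has a section. In the open case, all trees below are understood to have no nullary vertices.

\begin{lem}\label{lem: cover}
\begin{enumerate}
\item If $E$ is not constant at the initial object, then $E\eta$ is not initial and $E$ covers $1$.
\item If a tree $T$ has $k$ leaves and $E$ covers $k$, then $E$ covers the arity of every vertex of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $E\eta$ is initial. Then so is $EC_1$, which maps to it. By (H4) there is a map $u:\eta\to EC_n$ for some $n$, and $e=\eps u$ is an edge of $C_n$. Graft a unary vertex onto $e$ to form the tree $T=C_n\sqcup_\eta C_1$. Let $s_0,s_1:C_n\to T$ be the inclusion and the inner face. They are sections of the same degeneracy $T\to C_n$, and $s_0e\neq s_1e$. Since $E$ preserves the pushout, $Es_0$ is an equivalence. Hence $Es_0\simeq Es_1$, and by naturality
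\[
s_0e\simeq\eps\circ Es_0\circ u\simeq\eps\circ Es_1\circ u\simeq s_1e .
\]
This contradicts Lemma \ref{lem: gaunt}(1).

Next suppose that $E$ does not cover $1$. By naturality, the composite of $\eps:E\Delta^n\to\Delta^n$ with any map $\Delta^n\to\Delta^1$ factors through $\partial\Delta^1$. By Lemma \ref{lem: gaunt}, $\eps$ therefore factors through the set of vertices of $\Delta^n$, uniquely and naturally in $[n]$.

Let $J$ be the nerve of the contractible groupoid on two objects. In $\Op_\M$ it is the colimit of its simplices. So these factorizations give a map $EJ\to\eta\sqcup\eta$, whose restrictions along the two vertices of $J$ factor through different summands. The two vertices are homotopic, so $E\eta$ receives no map from $\eta$. We have just seen that this is false.

(2) Suppose that $E$ does not cover the arity of the vertex $v$. Let $P\subset T$ be the suboperad that has all the colours and is generated by the other vertices. By Lemma \ref{lem: gaunt}(3), the map $\eps:ET\to T$ factors through $P$ after restriction along each corolla of $T$. By (H4) and Lemma \ref{lem: gaunt}(2), it factors through $P$.

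Let $t:C_k\to T$ be the composite of all the vertices, and let $s$ be a section of $EC_k\to C_k$. Then $t\simeq\eps\circ Et\circ s$ factors through $P$. But $t$ is not an operation of $P$.
\end{proof}

\begin{pro}\label{pro: unit}
Suppose that $\M$ is a monoidal model category whose weak equivalences are the operadic ones. Then $\eta$ and the corollas in $\M$ are cofibrant, and the unit $U$ is isomorphic to $\eta$.
\end{pro}
\begin{proof}
A cofibrant replacement of $C_n$ has a section by Lemma \ref{lem: gaunt}(3). So $C_n$ is cofibrant, and so is the retract $\eta$ of $C_1$.

By (H5) the product induces a functor $\Lot$ on $\Op_\M$ that preserves colimits in each variable and has $U$ as a two-sided unit. The object $U$ is non-empty, because $U\ot\eta\cong\eta$ whereas $\emptyset\ot\eta=\emptyset$. A choice of a colour of $U$ gives a natural transformation $\eps$ from $G=-\Lot\eta$ to the identity. Since $GU\simeq\eta$, Lemma \ref{lem: cover}(1) shows that $G\eta$ is not initial and that $G$ covers $1$. By Lemma \ref{lem: unit} it remains to show that every operation $C_n\to U$ has $n=1$.

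Suppose first that $\M\neq\dSet_o$. For $m\geq2$, graft nullary vertices onto all but one of the leaves of $C_m$. The resulting tree has one leaf, so by Lemma \ref{lem: cover}(2) the functor $G$ covers $m$ and $0$. Thus it covers every arity. In particular $C_n\ot\eta\to C_n$ has a section in $\M$, and we obtain a map
\[
C_n\to C_n\ot\eta\to U\ot\eta\cong\eta .
\]
This forces $n=1$.

Now let $\M=\dSet_o$ and suppose that $n\geq2$. We work in $\Op_\M$. Choose $u:\eta\to G\eta$. Every map $y:\eta\to U$ satisfies $y\simeq y\circ\eps_\eta\circ u\simeq\eps_U\circ Gy\circ u$, and $Gy\circ u$ is the unique map $\eta\to GU\simeq\eta$. So all maps $\eta\to U$ are homotopic. Hence two copies of the given operation define a map $T\to U$, where $T=C_n\sqcup_\eta C_n$ is the tree with two $n$-ary vertices. It has $k=2n-1$ leaves.

Each map $X\to U$ induces a map $X\Lot C_k\to C_k$. Those for which the induced map factors through $\partial C_k$ are closed under colimits over $U$, and the identity of $U$ is not among them. By (H4) there is therefore a map $C_m\to U$ for which $E=C_m\Lot-$ covers $k$. By Lemma \ref{lem: cover}(2) it also covers $n$. So for both $j=n$ and $j=k$ there is a map
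\[
C_j\to EC_j\to ET\to EU\simeq C_m .
\]
As $j\geq2$, this forces $j=m$. Hence $n=2n-1$, a contradiction.
\end{proof}

\section{Non-existence of monoidal structures}

We begin with the statement that involves no model structure.

\begin{thm}\label{thm: BV}
Neither $\dSet$ nor $\dSet_o$ has a monoidal structure that preserves pushouts in one of its two variables and admits a natural isomorphism
\[
\tau(X\ot Y)\cong\tau X\BV\tau Y .
\]
\end{thm}
\begin{proof}
The Boardman--Vogt product is symmetric. So, reversing $\ot$ if necessary, we may assume that it preserves pushouts in the first variable. The unit satisfies $\tau U\cong\tau U\BV\tau\eta\cong\tau(U\ot\eta)\cong\eta$. Hence $U$ is non-empty and maps to $\eta$, and $U\cong\eta$ by Lemma \ref{lem: unit}.

Example \ref{exa: monoidal} now gives a skew action with $\II=\Delta^1$ and $\tau FC\cong\Delta^1\BV C$. The functor $\tau$ does not change the set of colours, so by naturality $Fa$ is injective on colours. Thus the action is separated.

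The operad $\Delta^1\BV C$ has six colours. It is generated by two binary operations $c_0,c_1$ and three unary operations $f_a,f_b,f_r$, which satisfy
\[
f_r\circ c_0=c_1\circ(f_a,f_b).
\]
Given a map from this operad to $B$, we can choose $\varphi$ whose coboundary agrees with it on $c_0,f_a,f_b,f_r$. By the relation they also agree on $c_1$. So every cocycle on $FC$ is a coboundary, contrary to Proposition \ref{pro: cocycle}.
\end{proof}

\begin{thm}\label{thm: main}
Let $\M$ be $\dSet$, $\dSet_o$, $\sdSet$ or $\PreOp$. There is no structure of a monoidal model category on $\M$ whose weak equivalences are the operadic ones.
\end{thm}
\begin{proof}
Suppose that there is one. By Proposition \ref{pro: unit} the unit is $\eta$, and $\eta$, $\Delta^1$ and $C$ are cofibrant. Example \ref{exa: monoidal} gives a skew action with $\II=\Delta^1$, so (S1) holds. The functor $F=\Delta^1\ot-$ is left Quillen.

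The cofibrations are arbitrary, so (S2) needs an argument. Let $P$ be the gaunt operad with colours $0,1$ that has one operation $(i_1,\dots,i_n)\to i$ if all $i_k\leq i$, and none otherwise. Its underlying category is $\Delta^1$, and its restriction to the colour $1$ is the terminal operad. Let $T$ be the tree obtained by gluing the output $1$ of $\Delta^1$ to the leaf $a$ of $C$. By (H4),
\[
\Delta^1\Lot T\simeq FC\sqcup_{F\eta}F\Delta^1\qquad\text{in }\Op .
\]
Consider the constant map $FC\to P$ at the colour $1$ and the map
\[
F\Delta^1=\Delta^1\ot\Delta^1\xrightarrow{\ p\ }\Delta^1\times\Delta^1\xrightarrow{\ \max\ }\Delta^1\subseteq P .
\]
They agree on $F\eta$, because $\max(i,1)=1$. So they define a map $\Delta^1\Lot T\to P$. Precomposing with the map induced by the inner face $C\to T$, we obtain $h:FC\to P$. Since $FC$ is normal, $h$ is a map of dendroidal spaces by Lemma \ref{lem: gaunt}(1). The inner face sends $a$ to the input $0$ of $\Delta^1$, and therefore
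\[
h(Fa(i))=\max(i,0)=i\qquad(i=0,1).
\]
As $P$ is discrete, $Fa(0)$ and $Fa(1)$ lie in different components of $(FC)_\eta$. This proves (S2).

Let $w:FC\to B$ be the map of Proposition \ref{pro: cocycle}. Apply Lemma \ref{lem: group} to the functor $-\Lot C:\Cat\to\Op$ and the group object $B$. Since $w\iota_0=0$, the map $w$ is zero in the homotopy category of $\Op$. So is its restriction to the normal dendroidal set $(FC)_0$. By Lemma \ref{lem: null} this restriction is a coboundary, a contradiction.
\end{proof}

For dendroidal spaces, the theorem covers in particular the projective, the Reedy and the injective versions of the complete Segal model structure.

\begin{thm}\label{thm: stable}
No biclosed monoidal structure on $\dSet$ satisfies the pushout--product axiom for the covariant or for the stable model structure.
\end{thm}
\begin{proof}
Suppose that $\ot$ does. By Example \ref{exa: monoidal} and Theorem \ref{thm: enriched} it suffices to show that the unit $U$ is $\eta$. As before, $U$ is non-empty, and a colour of $U$ gives a natural transformation $\eps$ from the left Quillen functor $G=-\ot\eta$ to the identity.

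For every dendrex $T\to U$ the object $GT$ maps to $GU\cong\eta$, so it is a simplicial set. By (H2) and \eqref{eq: pi0}, the map $G(\ell T)\to GT$ is bijective on connected components. Since $GU$ is the colimit of these $GT$, one of them is non-empty. Hence $G\eta$ is non-empty.

Suppose that there is an operation $C_n\to U$ with $n\neq1$. Since $GC_n$ is a simplicial set, $\eps:GC_n\to C_n$ lands in $\partial C_n$. The part of $GC_n$ over the root is then a union of components. It is non-empty because $G\eta$ maps to it, and it does not meet the image of $G(\ell C_n)$. This is impossible, so Lemma \ref{lem: unit} applies.
\end{proof}

\section{The case of simplicial sets}\label{sec: sSet}

Section \ref{sec: skew} and Lemma \ref{lem: unit} hold, with the same proofs, for $\M=\sSet$. Here there is no symmetry $\sigma$, and instead of an obstruction we obtain a uniqueness theorem. A homotopical hypothesis is needed, since the subobjects $(\mathrm{sk}_0K\times L)\cup(K\times\mathrm{sk}_0L)$ of $K\times L$ also define a biclosed monoidal structure.

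\begin{thm}\label{thm: sSet}
Let $\ot$ be a biclosed monoidal structure on $\sSet$ that satisfies the pushout--product axiom for the Kan--Quillen or for the Joyal model structure. Then its unit is $\Delta^0$ and $p_{K,L}:K\ot L\to K\times L$ is an isomorphism for all $K$ and $L$.
\end{thm}
\begin{proof}
The unit is non-empty, so it is $\Delta^0$ by Lemma \ref{lem: unit}. We use the skew action of Example \ref{exa: monoidal}, and first extend Lemma \ref{lem: order}(1) to higher simplices.

\emph{Step 1. Every $v:\Delta^k\to FX$ equals $F(\eps v)\circ\zeta$ for some section $\zeta$ of $\eps:F\Delta^k\to\Delta^k$.}

Let $A^\leq$ and $A^\geq$ be the preimages of $F^\leq X$ and $F^\geq X$ under $Fv:F\Delta^k\to FFX$. They cover $F\Delta^k$ and contain the sections $\iota_0$ and $\iota_1$ respectively. If a section $\zeta$ lies in both, then Lemma \ref{lem: halves}(2) gives
\[
F(\eps v)\circ\zeta=\eps_{FX}\circ Fv\circ\zeta=v\circ\eps\zeta=v .
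\]

Suppose that no section lies in both. Let $\theta$ be the integral $k$-cocycle on $\Delta^k$ with value $1$ on the identity simplex and $0$ on all others. Then $\eps^*\theta$ vanishes on $A^\leq\cap A^\geq$. So there is a cocycle $\chi$ on $F\Delta^k$ that equals $0$ on $A^\leq$ and $\eps^*\theta$ on $A^\geq$. It vanishes on $F\partial\Delta^k$, and $\iota_0^*\chi=0$ and $\iota_1^*\chi=\theta$ have different classes in $H^k(\Delta^k,\partial\Delta^k;\ZZ)$.

By the pushout--product axiom, the functor $K\mapsto(K\ot\Delta^k)/(K\ot\partial\Delta^k)$ is left Quillen from the Joyal model structure to pointed spaces. So this contradicts Lemma \ref{lem: group} with $A=K(\ZZ,k)$.

\emph{Step 2. For each $k$ there is a map $d:\Delta^k\to\Delta^k\ot\Delta^k$ whose two projections are the identity.}

By Step 1 with $X=\Delta^0$, every simplex of $\Delta^1\times\Delta^k$ of the form $(v,\id)$ lifts to $\Delta^1\ot\Delta^k$. By naturality, $p_{\Delta^1,Y}$ is surjective for all $Y$. Under the associator we have
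\[
(K\times p_{L,Y})\circ p_{K,L\ot Y}=p_{K\times L,Y}\circ(p_{K,L}\ot Y),
\]
since both sides have the three projections as components. Hence the class of those $K$ for which $p_{K,Y}$ is surjective for all $Y$ is closed under binary products. It is also closed under retracts, and both statements remain true with ``bijective'' in place of ``surjective''. Since $\Delta^k$ is a retract of a power of $\Delta^1$, the map $p_{\Delta^k,\Delta^k}$ is surjective, and $d$ exists.

\emph{Step 3. The map $p_{\Delta^1,Y}$ is injective.}

Let $z:\Delta^k\to\Delta^1\ot Y$ have projections $s:\Delta^k\to\Delta^1$ and $y:\Delta^k\to Y$. Consider
\[
\omega=(z\ot\Delta^k)\circ d\ :\ \Delta^k\to\Delta^1\ot Y\ot\Delta^k .
\]
Projecting away the first, the second or the third factor sends $\omega$ to
\[
t=(y\ot\Delta^k)\circ d,\qquad(s\ot\Delta^k)\circ d,\qquad z,
\]
respectively. By Step 1 with $X=Y\ot\Delta^k$ we have $\omega=Ft\circ\zeta$ for some $\zeta$. The two projections of $t$ are $y$ and $\id$. So projecting away the second factor gives $\zeta=(s\ot\Delta^k)\circ d$, and projecting away the third gives
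\[
z=Fy\circ\zeta=(s\ot y)\circ d .
\]
Thus $z$ is determined by $s$ and $y$.

It follows that $p_{\Delta^1,Y}$ is bijective for all $Y$. By the closure properties in Step 2, so is every $p_{\Delta^k,Y}$. Both products preserve colimits in the first variable, so $p$ is invertible.
\end{proof}

Since $p$ is defined by projections, it is compatible with the associators and unitors. It therefore identifies $\ot$ with the cartesian monoidal structure.

\end{document}
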